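# Note on von Neumann entropy dynamics in the Brownian SYK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the von Neumann entanglement entropy $S(T)$ of two coupled Brownian SYK clusters at large $N$, without analytic continuation in the replica number. For weak inter-cluster coupling, $\mathcal V\ll\mathcal J$, and every even $q\ge4$, we prove the Page curve $S/N\simeq\min\{\frac{\mathcal VT}{2q}\log\frac{\mathcal J}{\mathcal V},\log2\}$. In the opposite limit $\mathcal J=0$, for $q\ge12$, we prove that $S/N$ converges at every time to the binary entropy of $(1-e^{-\mathcal VT/q})/2$, a smooth curve with no Page transition. For arbitrary couplings we give upper and lower bounds that fix the early growth $NT\log(1/T)$, including its coefficient. The method removes the rare histories that dominate the Rényi entropies, and then estimates the purity of what remains by operator dynamics.

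## 1 Introduction

The Page curve [1] concerns the von Neumann entropy, while replica path integrals [2] and averaged random circuits give direct access only to Rényi entropies of integer index. The two can behave differently, because Rényi entropies with $n>1$ are sensitive to rare events [3]. The Brownian SYK model [4,5] is a natural place to examine this difference.

Jian and Swingle [6] considered two clusters of $N$ Majorana fermions with $q$-body Brownian interactions, of strength $\mathcal J$ within a cluster and $\mathcal V$ between clusters. Up to finite-time corrections to the plateau, their saddle points give

$$
\frac{S_n}{N}=\min\Big\{\frac{n}{n-1}\frac{\mathcal VT}{q^2},\ \log2\Big\},\qquad n=2,3,\dots \tag{1}
$$

The slope diverges as $n\to1$, and they left the von Neumann entropy as an open problem.

Several parts of that problem have since been addressed. The steady-state entropy of two clusters was obtained in [7] by summing permutation saddles and continuing in $n$. Dadras, Kitaev and Zhang [8] treated a system weakly coupled to a bath through $N$ bilinear terms. Using perturbation theory and replica continuation, they found a growth rate enhanced by the logarithm of the coupling, although that calculation does not reach saturation. A similar enhancement appears in complex Brownian SYK chains with hopping [9]. Work on interacting Brownian chains has otherwise concentrated on Rényi entropies [10], and an exact time-dependent von Neumann operator entanglement is known for free fermions, $q=2$ [11]. To our knowledge, the von Neumann Page curve of the interacting model of [6] has not been determined.

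In this note we determine it in the two limits $\mathcal V\ll\mathcal J$ and $\mathcal J=0$, and bound it in between. We expand the state in the number of inter-cluster interactions, which we call jumps, and discard histories of vanishing total weight. The purity of the remainder gives a lower bound on the entropy. The entropy of the noise-averaged state gives an upper bound. Truncation followed by a purity estimate is a standard strategy in quantum information [12], and we borrow from the noncommutative Khintchine inequalities [13] the idea of bounding a Gaussian polynomial by flattenings of its coefficient tensor. The main new step is to control the sum over exponentially many replica pairings with no loss at order $N$.

Section 2 states the results and reduces the lower bound to a problem about a single cluster. Section 3 solves that problem by operator dynamics and derives the Page curve. The appendices contain the detailed estimates.

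## 2 Entropy dynamics from a jump expansion

### 2.1 Coupled Brownian SYK clusters

Each cluster $a=1,2$ contains an even number $N$ of Majorana fermions, with $\{\psi_{j,a},\psi_{j',a'}\}=\delta_{jj'}\delta_{aa'}$. For $A=\{j_1<\dots<j_{|A|}\}$ define

$$
\Gamma^a_A=i^{\lfloor|A|/2\rfloor}2^{|A|/2}\,\psi_{j_1,a}\cdots\psi_{j_{|A|},a}.
$$

These strings are Hermitian, square to one, and are orthonormal under the normalized trace $\mathrm{tr}$. Let $q=2r\ge4$. The Hamiltonian of [6] is

$$
H(t)=\sum_{a}\sum_{|A|=q}J^a_A(t)\,\Gamma^a_A+\omega\sum_{|C|=|D|=r}V_{CD}(t)\,\Gamma^1_C\Gamma^2_D, \tag{2}
$$

where $\omega=1$ for even $r$ and $\omega=i$ for odd $r$. The couplings $J$ and $V$ are independent white noises, with respective variances

$$
\sigma_0=\frac{q!\,\mathcal J}{2q^2N^{q-1}},\qquad \sigma_1=\frac{(r!)^2\,\mathcal V}{q^2N^{q-1}}.
$$

The total inter-cluster variance is $\lambda=\sigma_1\binom Nr^2=N\mathcal V/q^2+O(1)$.

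### 2.2 Setup

Each cluster starts maximally entangled with its own reference copy. The evolution operator $U(T)$ generated by (2) acts on the clusters only. This is the single-sided evolution for which the path integral of [6] is written. Expand

$$
U(T)=\sum_{A,B}\Psi_{AB}\,\Gamma^1_A\Gamma^2_B .
$$

The state of cluster 1 together with its reference is $\rho_1=\Psi\Psi^\dagger$, and $S=-\mathrm{Tr}\,\rho_1\log\rho_1\le N\log2$. We write $\underline s$ and $\overline s$ for the lower and upper limits of $\mathbb E S/N$ as $N\to\infty$, with all other parameters fixed.

Define

$$
K=\frac{\mathcal VT}{2q},\qquad p=\frac{1-e^{-2K}}2,\qquad c_q=\max\Big\{\frac4q-\frac13,\,0\Big\}\log3 .
$$

We use $\eta(x)=-x\log x$, the binary entropy $h(x)=\eta(x)+\eta(1-x)$, and $\hat h(x)=h(\min\{x,\frac12\})$. We also need

$$
d(m)=\log2-h\Big(\frac{1+m}2\Big),\qquad f(u)=\inf_{0<m\le1}\big[d(m)-2u\log m\big].
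$$

The function $f$ is concave and increasing, with $f(0)=0$. From $d(m)\ge m^2/2$ and $d(m)\ge2\beta m-\log\cosh2\beta$ we get, for every $\beta>0$,

$$
f(u)\ge u\log\frac e{2u},\qquad f(u)\ge2u\log\frac{e\beta}u-\log\cosh2\beta,\qquad f(u)\ge\log2-\log(1+e^{-4u}). \tag{3}
$$

The third bound is the second at $\beta=u$.

**Theorem.** *Let $q\ge4$ be even and $\mathcal V,T>0$.*

*(a) If $\mathcal J=0$, then $h(p)-c_qK\le\underline s\le\overline s\le h(p)$. In particular, for $q\ge12$,*

$$
\frac{S(T)}N\longrightarrow h\Big(\frac{1-e^{-\mathcal VT/q}}2\Big) \tag{4}
$$

*in mean and in probability.*

*(b) For every $\mathcal J\ge0$,*

$$
f(K)-c_qK\le\underline s\le\overline s\le\hat h\big(p\,e^{2\mathcal JT}\big). \tag{5}
$$

*(c) Fix $\tau>0$ and choose $T$ so that $\frac{\mathcal VT}{2q}\log\frac{\mathcal J}{\mathcal V}=\tau$. Then*

$$
\lim_{\mathcal J/\mathcal V\to\infty}\underline s=\lim_{\mathcal J/\mathcal V\to\infty}\overline s=\min\{\tau,\log2\}. \tag{6}
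$$

Below, $o(1)$ and $o(N)$ refer to $N\to\infty$. They are uniform in the jump numbers, times and subsets under consideration.

### 2.3 Expansion in the number of jumps

Fix the intra-cluster couplings, and let $U_a(t,t')$ be the evolution they generate in cluster $a$. A jump is a triple $(t,C,D)$, where $t\in[0,T]$ and the labels $C,D$ are $r$-element sets. We give jumps the uniform probability measure. For $k$ jumps ordered in time, put

$$
X_1(\mathbf t,\mathbf C)=U_1(T,t_k)\,\Gamma^1_{C_k}\,U_1(t_k,t_{k-1})\cdots\Gamma^1_{C_1}\,U_1(t_1,0),
$$

and define $X_2(\mathbf t,\mathbf D)$ in the same way. Each $X_a$ is a unit vector in the operator space of its cluster. Iterating the Itô equation for $U$ in the interaction picture gives

$$
\Psi=\sum_k\sqrt{\pi_k}\;I_k(g_k),\qquad \pi_k=e^{-\lambda T}\frac{(\lambda T)^k}{k!},\qquad g_k=\omega_k\,X_1\otimes X_2 . \tag{7}
$$

Here $\omega_k$ is a phase depending only on $k$, and $g_k$ is extended to a symmetric function of the jumps. The symbol $I_k$ denotes the $k$-fold Wiener–Itô integral over the noise $V$, divided by $\sqrt{k!}$. With this normalization $I_k$ is an isometry, and integrals of different orders are orthogonal [14].

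The term $k=0$ is unentangled and has weight $e^{-\lambda T}$. Its $n$-th power $e^{-nN\mathcal VT/q^2}$ is the replica diagonal contribution in [6], which produces the linear growth in (1). To reach the von Neumann entropy we remove such terms, in three steps.

1. Retain only $|k-\lambda T|\le N^{2/3}$. Then $rk/N=K+o(1)$.
2. Retain only *regular* times, meaning $|t_i-iT/k|\le N^{-1/3}$ for all $i$. Uniformly random times are regular with probability $1-o(1)$.
3. If $\mathcal J=0$, replace $X_a$ by $\Pi X_a$, where $\Pi$ projects onto strings of size at least $(p-\epsilon_N)N$. If $\mathcal J>0$, set $\Pi=1$.

In step 3, $X_1$ is a phase times a single string, labelled by the symmetric difference $A=C_1\triangle\cdots\triangle C_k$. The sign recording whether a site lies in $A$ has mean $(1-2r/N)^k\to e^{-2K}$. The product of two such signs has mean tending to $e^{-4K}$. Thus $|A|/N\to p$ in probability, and we can choose $\epsilon_N\to0$ so that step 3 discards weight $o(1)$.

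Call the truncated kernels $\tilde g_k$ and the truncated matrix $\Phi$. With $\|\cdot\|_2$ and $\|\cdot\|_4$ denoting Schatten norms, the isometry gives

$$
\mathbb E\|\Psi-\Phi\|_2^2\to0 . \tag{8}
$$

### 2.4 Purity of the truncated state

At fixed times, consider the tensor

$$
Y^a_{A;C_1\dots C_k}=\tbinom Nr^{-k/2}\langle A|\Pi X_a(\mathbf t,\mathbf C)\rangle .
$$

For $F\subset[k]=\{1,\dots,k\}$, let $Y^a_F$ be the matrix whose column index consists of the labels at positions in $F$. Its row index consists of $A$ and the remaining labels. Define the purity of this cut by

$$
P(F)=\mathbb E_J\|Y^a_F\|_4^4 .
$$

It depends on $\mathbf t$ and is the same for both clusters.

**Lemma 1.** *Suppose that, for all retained $k$ and regular times,*

$$
\sum_{F_1\cup F_2=[k]}\sqrt{P(F_1)P(F_2)}\le e^{-Ns/2+o(N)} . \tag{9}
$$

*Then for every $\epsilon>0$ we have $S\ge N(s-\epsilon)$ with probability tending to one. In particular $\underline s\ge s$.*

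*Proof.* The quantity $\|I_k(\tilde g_k)\|_4^4$ contains four copies of the kernel. By the diagram formula [14], its average over $V$ is a sum over pairings of their $4k$ jumps, with no pairing inside one copy. If $k_{ij}$ jumps join copies $i$ and $j$, then $k_{12}=k_{34}$, $k_{13}=k_{24}$ and $k_{14}=k_{23}$. Counting the pairings gives

$$
\mathbb E_V\|I_k(\tilde g_k)\|_4^4=\sum_{k_{12}+k_{13}+k_{14}=k}\binom{k}{k_{12},k_{13},k_{14}}^2Z_{k_{12}k_{13}k_{14}},
$$

where $Z$ is the contraction of the four kernels, averaged over the shared jumps.

Place the copies at the vertices of a tetrahedron. At fixed times, the average over labels is a product of two tensor contractions, one for each cluster. For cluster 1, the string index $A$ runs along edges 14 and 23. Contract these two edges first, and apply the Cauchy–Schwarz inequality to the remaining indices. Since $\|YY'\|_2\le\|Y\|_4\|Y'\|_4$, the result is at most the product over the four vertices of $\|Y^1_{F_1}\|_4$. At each vertex, $F_1$ is the set of positions of jumps *not* on edge 14 or 23.

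The same argument applies to cluster 2, with edges 12 and 34 defining $F_2$. Note that $F_1\cup F_2=[k]$. Hence

$$
|Z|\le\mathbb E_{\rm times}\,G_1G_2G_3G_4,\qquad G=\mathbf 1_{\rm regular}\,\|Y^1_{F_1}\|_4\|Y^2_{F_2}\|_4,
$$

where $G_i$ is $G$ evaluated at vertex $i$.

Each time variable enters exactly two factors. Two more applications of Cauchy–Schwarz, first on edges 12 and 34 and then on the others, give $|Z|\le(\mathbb E_{\rm times}G^2)^2$. This is a case of Finner's inequality [15]. At one vertex, the ordered times are independent of $(F_1,F_2)$. The pair is uniformly distributed over $\binom{k}{k_{12},k_{13},k_{14}}$ possibilities. Therefore

$$
\big(\mathbb E_V\|I_k(\tilde g_k)\|_4^4\big)^{1/2}\le\mathbb E_{\mathbf t}\,\mathbf 1_{\rm regular}\sum_{F_1\cup F_2=[k]}\|Y^1_{F_1}\|_4^2\,\|Y^2_{F_2}\|_4^2 .
$$

Average over $J$ and use (9). Summing over the $O(N)$ retained values of $k$ with the triangle inequality gives $\mathbb E\|\Phi\|_4\le e^{-Ns/4+o(N)}$.

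Let $Q$ project onto the eigenvalues of $\rho_1$ above $e^{-N(s-\epsilon/2)}$. Its rank is at most $e^{N(s-\epsilon/2)}$, so

$$
\mathbb E\|Q\Psi\|_2\le\mathbb E\|\Psi-\Phi\|_2+e^{N(s-\epsilon/2)/4}\,\mathbb E\|\Phi\|_4\to0 .
$$

The claim follows from $S\ge N(s-\epsilon/2)(1-\|Q\Psi\|_2^2)$. ∎

## 3 Page curve from operator dynamics

### 3.1 Operator dynamics of one cluster

Under conjugation by the intra-cluster evolution, the averaged squared coefficients of an operator obey a master equation, as in [5,6]. A string $B$ moves to $B\triangle A$ at rate $4\sigma_0$ for each $q$-element set $A$ with $|A\cap B|$ odd. We call this the $J$-chain. Its rates are symmetric, so it preserves the uniform distribution.

We realize the chain by a Poisson clock of rate $4\sigma_0\binom Nq=2\mathcal JN/q^2+O(1)$. At each tick a uniformly random $A$ is proposed, and it is accepted if the overlap is odd.

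Let $m=1-2|B|/N$. Up to total variation distance $O(1/N)$, a proposal is described by $q$ independent signs $\xi_j$ of mean $m$, with $\xi_j=-1$ for a site in $B$. It is accepted if $\prod_j\xi_j=-1$. It then changes $m$ by $-2\Xi/N$, where $\Xi=\sum_j\xi_j$. For these signs,

$$
\mathbb E\big[\Xi\,\mathbf 1_{\rm accept}\big]=\frac q2\,(m-m^{q-1}). \tag{10}
$$

### 3.2 Upper bound from the averaged state

By concavity, $\mathbb E_VS\le S(\bar\rho)$, where $\bar\rho=\mathbb E_V\rho_1$. Equation (7) gives

$$
\bar\rho=\sum_k\pi_k\,\mathbb E_{\mathbf t,\mathbf C}|X_1\rangle\langle X_1| .
$$

Multiplying $X_1$ on the right by $U_1(T,0)^\dagger$ does not change this entropy. The resulting operator starts at the identity. It evolves by intra-cluster conjugation, and by left multiplication with a random $\Gamma_C$ at rate $\lambda$.

Let $x(t)N$ be its mean size, averaged also over $J$. Equation (10) and the inequality $m-m^{q-1}\le(q-2)(1-m)$ give

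$$
\dot x\le\frac{\mathcal V}{2q}(1-2x)+2\mathcal Jx+O(1/N).
$$

Hence $x(T)\le pe^{2\mathcal JT}+o(1)$. The entropy of a state is at most the Shannon entropy of its diagonal in the string basis. That is at most the sum of the single-site entropies, so concavity of $h$ gives $\mathbb E_JS(\bar\rho)\le Nh(x(T))$.

Now divide $[0,T]$ into $n$ equal intervals. In each one, $\bar\rho$ evolves by a mixture of unitaries on the cluster, whose marginal is always maximally mixed. The entropy of the environment that dilates this channel therefore equals the entropy of the averaged state of that interval alone. By the Araki–Lieb inequality [16], $S(\bar\rho)$ increases by at most this amount. Thus, for every integer $n\ge1$,

$$
\overline s\le n\,\hat h\Big(\frac{1-e^{-2K/n}}2\,e^{2\mathcal JT/n}\Big). \tag{11}
$$

### 3.3 Purity of a cut

Let $\mathbf y,\mathbf y'$ be independent sets of labels at the positions in $F$, and $\mathbf x,\mathbf x'$ independent labels at the other positions. By definition,

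$$
P(F)=\mathbb E\,\langle X(\mathbf x,\mathbf y)|\Pi|X(\mathbf x,\mathbf y')\rangle\langle X(\mathbf x',\mathbf y')|\Pi|X(\mathbf x',\mathbf y)\rangle . \tag{12}
$$

Removing the projector $\Pi$ can only increase a Schatten norm. After removing it, we use the completeness relation $\mathrm{tr}\,O\;\mathrm{tr}\,O'=2^{-N}\sum_B\mathrm{tr}(\Gamma_BO\Gamma_BO')$ to obtain

$$
P(F)\le2^{-N}\sum_B\mathbb E_{J,\mathbf x,\mathbf x'}\,\mathrm{tr}\big(O_BO_B^\dagger\big),\qquad O_B=\mathbb E_{\mathbf y}\,X(\mathbf x,\mathbf y)\,\Gamma_B\,X(\mathbf x',\mathbf y)^\dagger .
$$

We follow the squared coefficients of $O_B$ forward in time.

- Between jumps, they evolve by the $J$-chain.
- A jump outside $F$ sends $B$ to $B\triangle C\triangle C'$, with independent labels $C,C'$.
- A jump in $F$ multiplies the weight of $B$ by $\kappa(B)^2$, where $\kappa(B)=\mathbb E_C(-1)^{|B\cap C|}=m^r+O(1/N)$.

Let $B(t)$ be the Markov process made of the first two kinds of move, started from the uniform distribution. It is uniform at every time, and

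$$
P(F)\le\mathbb E\prod_{i\in F}\kappa\big(B(t_i)\big)^2,\qquad \kappa^2\le(m^2+\epsilon'_N)^r, \tag{13}
$$

where $\epsilon_N'=O(N^{-1/r})$.

Split the jumps into consecutive blocks of length $\lfloor\sqrt N\rfloor$, allowing the last block to be shorter. For a block, let $n$ be its length and $\theta$ the fraction of its jumps in $F$. Define

$$
u=\frac{K|F|}k,\qquad M(F)=\frac Kk\sum_{\rm blocks}n\,h(\theta),
$$

$$
\ell(v)=v\Big(\log\coth K+2-\frac{\tanh K}K\Big)-K\eta\Big(1-\frac vK\Big).
$$

**Lemma 2.** *For retained $k$ and regular times, $-\frac1N\log P(F)$ is bounded below, up to $o(1)$, by each of the following:*

*(i) $f(u)$;*

*(ii) $M(F)$;*

*(iii) $h(p)-\ell(K-u)$, if $\mathcal J=0$ and $u\ge K/2$;*

*(iv) $\min\{u\log(1/\mu),\,d(1-\delta)\}$, for any fixed $\delta\in(0,1)$ such that $\mu=8q\mathcal V/(\delta^2\mathcal J)\le1$.*

For (i), apply Hölder's inequality to (13). This gives $P(F)\le\mathbb E(m^2+\epsilon_N')^{r|F|}$ under the uniform distribution. Each of the $N+1$ values of $m$ has probability at most $e^{-Nd(m)}$, and $r|F|=uN+o(N)$, which proves (i). The other bounds are derived in Appendix A.

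### 3.4 Page curve

**Weak coupling.** The sum (9) has $3^k$ terms. In each term the densities $u_a=K|F_a|/k$ satisfy $u_1+u_2\ge K$. Lemma 1 and Lemma 2(iv) therefore give

$$
\underline s\ge\min\Big\{K\log\frac{\delta^2\mathcal J}{8q\mathcal V},\ d(1-\delta)\Big\}-\frac4qK\log3 .
$$

In the limit of part (c), $K=\tau/\log(\mathcal J/\mathcal V)\to0$, and the right side tends to $\min\{\tau,d(1-\delta)\}$. Sending $\delta\to0$ gives $\min\{\tau,\log2\}$.

For the upper bound, take $n=\lceil\mathcal J/\mathcal V\rceil$ in (11), so that $\mathcal JT/n\le2qK$. Since $\hat h(x)\le x\log(e/x)$ for $x\le1$,

$$
\overline s\le Ke^{4qK}\log\frac{en}K\longrightarrow\tau .
$$

Together with $\overline s\le\log2$, this proves (6).

**Fixed couplings.** When $K$ is not small, the factor $3^k$ matters, and we must balance the number of terms in (9) against their size. Each jump has one of three types: it lies in $F_1$ only, in $F_2$ only, or in both. Group the terms by the number of jumps of each type in each block. There are $e^{o(N)}$ groups. A group contains at most $e^{NM/r+o(N)}$ terms, where

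$$
M=\frac Kk\sum_{\rm blocks}n\times(\text{Shannon entropy of the three type frequencies in the block})\le K\log3 .
$$

By symmetry assume $u_1\ge u_2$. Put $M_a=M(F_a)$ and $s_a=\max\{f(u_a),M_a\}$. For part (b), set $s_*=f(K)$. For part (a), set $s_*=h(p)$, and include $h(p)-\ell(K-u_1)$ in the maximum that defines $s_1$. By Lemma 2, a group contributes at most

$$
\exp\Big[-\frac N2\Big(s_1+s_2-\frac4qM\Big)+o(N)\Big]
$$

to (9). In Appendix B we prove that every group satisfies

$$
s_1+s_2-\tfrac13M\ge s_* . \tag{14}
$$

Hence (9) holds with $s=s_*-c_qK$. Lemma 1 gives the lower bounds in (a) and (b), and (11) with $n=1$ gives the upper bounds.

For $\mathcal J=0$ and $q\ge12$, the lower bound in probability matches the upper bound in mean. This implies $\mathbb E|S/N-h(p)|\to0$ and completes the proof of the theorem. ∎

**Comparison with the Rényi entropies.** For every even $q\ge4$ and fixed couplings, (3) and (5) show that both $\underline s$ and $\overline s$ equal

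$$
\frac{\mathcal VT}{2q}\log\frac{2q}{\mathcal VT}+O(T)\qquad(T\to0).
$$

The initial slope is infinite, unlike that of (1).

For $q\ge12$ and any $\mathcal J$, the same bounds give $\log2-\underline s\le e^{-2\mathcal VT/q}$. The von Neumann entropy thus approaches saturation on a time scale at most of order $q/\mathcal V$. The Page time in (1) is of order $q^2/\mathcal V$.

Finally, (1) does not depend on $\mathcal J$, while the von Neumann entropy does. At $\mathcal J=0$ the curve (4) is smooth for all $T>0$. At weak coupling, the limit (6) has a sharp Page transition at

$$
T_{\rm Page}=\frac{2q\log2}{\mathcal V\log(\mathcal J/\mathcal V)} .
$$

In this model, the logarithmically enhanced growth anticipated in [8,9] therefore persists all the way to saturation.

## 4 Conclusion

We obtained the von Neumann Page curve of two coupled Brownian SYK clusters at weak coupling for all even $q\ge4$, and at vanishing intra-cluster coupling for $q\ge12$. In both cases the entropy agrees at leading order with that of the noise-averaged cluster. The linear growth of the Rényi entropies is reproduced by the rare history with no jumps, which plays no role in the von Neumann entropy.

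Two questions remain open. At finite nonzero $\mathcal J/\mathcal V$ we have only bounds, and we have not shown that $\underline s=\overline s$. At $\mathcal J=0$ and $4\le q\le10$, our bounds differ by $c_qK$. The threshold $q=12$ comes from the constant $1/3$ in (14), which we have not optimized, and we do not claim that it has physical meaning.

## Appendix A: Derivation of the purity bounds

A collection of $r$ independent uniform sites is distinct with probability $1-O(1/N)$, and it then forms a uniform label. In any sum of nonnegative terms, we may therefore replace each averaged label by $r$ independent single-site flips. The total cost is a factor $(1+O(1/N))^{2k}=O(1)$. We make this replacement below, keeping the weights $\kappa^2$ unchanged.

### A.1 Bound (ii)

The right side of (13) is the expectation value of a product of operators in the constant function $1$. These operators are contractions on $L^2$ of the uniform distribution, and they preserve the space of functions of $|B|$. We bound the norm of the product belonging to one block, of length $n\le\sqrt N$.

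For regular times, a block lasts a time $O(N^{-1/3})$. The clock of the $J$-chain ticks $O(N^{2/3})$ times on average. It ticks more than $N^{3/4}$ times with probability at most $e^{-N^{3/4}}$, and this bounds the contribution of such clock histories to the norm.

For any other clock history, a vector supported at one value of $m$ stays inside a band of width $O(N^{-1/4})$. We may restrict all operators to this band.

In the orthonormal basis labelled by $j=|B|$, a single flip is tridiagonal, with off-diagonal entries $\sqrt{(j+1)(N-j)}/N$. Its restricted norm is at most $x$, and the restricted norm of $\kappa^2$ is at most $z^{2r}$, where

$$
x^2=1-\min_{\rm band}m^2+\frac4N,\qquad z^2=\max_{\rm band}m^2+\epsilon_N' .
$$

Thus $x^2+z^2=1+o(1)$. A jump outside $F$ consists of $2r$ flips, and each tick of the clock has norm at most one. The restricted product therefore has norm at most

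$$
\big[(z^2)^\theta(x^2)^{1-\theta}\big]^{rn}\le\big[(x^2+z^2)\,e^{-h(\theta)}\big]^{rn}=e^{-rnh(\theta)+o(n)} .
$$

Allowing all $N+1$ initial values of $m$ costs a factor $\sqrt{N+1}$. The term $e^{-N^{3/4}}$ is negligible in comparison. Multiplying over the $O(\sqrt N)$ blocks gives $P(F)\le e^{-NM(F)+o(N)}$.

### A.2 Bound (iii)

Let $\mathcal J=0$, $v=K-u$ and $\theta=v/K$. Write $A(\mathbf y)$ for the symmetric difference of the labels $\mathbf y$. The labels outside $F$ change the size of the string by at most $vN+o(N)$. Each inner product in (12) has modulus zero or one, so

$$
P(F)\le\Pr\big[A(\mathbf y)=A(\mathbf y'),\ |A(\mathbf y)|\ge(p-v)N-o(N)\big].
$$

Let $w_n(A)$ be the probability that $n$ independent flips produce $A$. Its generating function is

$$
\sum_nw_n(A)\frac{(N\beta)^n}{n!}=(\cosh\beta)^{N-|A|}(\sinh\beta)^{|A|}.
$$

Bound the term $n=r|F|$ by the whole sum. Bound the size constraint by $W^{|A|-(p-v)N+o(N)}$, with $W\ge1$. Squaring $w_n(A)$, summing over $A$ and using Stirling's formula gives

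$$
-\frac1N\log P(F)\ge(p-v)\log W+2u\log\frac{e\beta}u-\log\big[1+(1+W)\sinh^2\beta\big]-o(1).
$$

Choose $W=\coth K=(1-p)/p$ and $\sinh^2\beta=(1-\theta)\sinh^2K$. Convexity of $\sinh$ gives $\beta\ge K\sqrt{1-\theta}$. The second term is then at least $2u+K\eta(1-\theta)$.

Next, $(1+W)\sinh^2K=(e^{2K}-1)/2$. By concavity of the logarithm,

$$
\log\Big[1+(1-\theta)\frac{e^{2K}-1}2\Big]\le2K+\log(1-p)-\theta\tanh K .
$$

Adding the three terms and using $h(p)=p\log W-\log(1-p)$ gives $h(p)-\ell(v)$.

### A.3 Bound (iv)

Consider first the paths in (13) that reach $|m|>1-\delta$. There are $O(N)$ moves on average, and $B$ is uniform after each of them. Since $\kappa^2\le1$, these paths contribute at most $O(N)\,e^{-Nd(1-\delta)}$.

For the other paths, use the test function $\chi=e^{N\alpha m^2}$ with $0\le\alpha\le\delta/(16q)$. An accepted proposal multiplies $\chi$ by $e^{-4\alpha m\Xi+O(1/N)}$. Let $\mathcal L$ be the generator of the $J$-chain. Equation (10) and the inequality $e^y\le1+y+y^2$ for $|y|\le1$ give

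$$
\frac{\mathcal L\chi}\chi\le\frac{2\mathcal JN}{q^2}\,\alpha m^2\big[-2q(1-m^{q-2})+16\alpha q^2\big]+O(1)\le-\nu N\alpha m^2+O(1),
$$

where $\nu=2\mathcal J\delta/q$. The last step uses $1-m^{q-2}\ge\delta$, which holds for $|m|\le1-\delta$ because $q\ge4$.

A single flip multiplies $\chi$ on average by

$$
e^{4\alpha/N}\big(\cosh4\alpha m-m\sinh4\alpha m\big)\le1+O(1/N).
$$

Now let $\alpha$ depend on time:

$$
\alpha(t)=\frac r{N\mu}\sum_{i\in F,\ t_i>t}e^{-\nu(t_i-t)} .
$$

For regular times, $\alpha(t)\le K/(T\mu\nu)+o(1)=\delta/(32q)+o(1)$, which lies in the allowed range.

Between jumps $\dot\alpha=\nu\alpha$, and this growth is compensated by the bound on $\mathcal L\chi$. At a jump in $F$, $\alpha$ drops by $r/(N\mu)$, which multiplies $\chi$ by $e^{-rm^2/\mu}$. This compensates the weight of the jump, since

$$
\kappa^2/\mu^r\le e^{r(m^2+\epsilon_N')/\mu}.
$$

It follows that the expectation of $\chi\prod_{i\in F,\,t_i\le t}(\kappa^2/\mu^r)$, over paths that have stayed in $|m|\le1-\delta$, grows by at most $e^{o(N)}$ during $[0,T]$.

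At the final time $\chi=1$. At the initial time $\mathbb E\chi\le(1-2\alpha)^{-1/2}$, because $m$ is an average of $N$ independent symmetric signs. These paths therefore contribute at most $\mu^{r|F|}e^{o(N)}$. Adding the two contributions proves (iv).

## Appendix B: Derivation of the inequality (14)

Write $u=u_2$ and $v=K-u_1$. The complement of $F_1$ lies in $F_2$, so $v\le u\le K-v$. The overall frequencies of the three types are

$$
a=1-\frac uK,\qquad b=\frac vK,\qquad c=\frac{u-v}K .
$$

Subadditivity, the chain rule and concavity of Shannon entropy give, respectively,

$$
M\le M_1+M_2,\qquad M\le M_2+u\log2,\qquad M\le K\big[\eta(a)+\eta(b)+\eta(c)\big]. \tag{15}
$$

Set $\Delta=s_*-s_1$. We must show that $s_2-M/3\ge\Delta$.

### B.1 Bounds on $\Delta$

We need two properties of $f$. The minimizer in its definition satisfies $2u=m\,\mathrm{artanh}\,m\le m^2/(1-m^2)$. Hence

$$
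f'(u)=-2\log m\le\log\Big(1+\frac1{2u}\Big).
$$

Also $f(K)\le h(p)$. To see this, note that at $\mathcal J=0$ the purity $P([k])$ is the collision probability of the random string $A$, restricted to $|A|\ge(p-\epsilon_N)N$. With probability $1-o(1)$ this string lies in a set of $e^{Nh(p)+o(N)}$ strings satisfying the restriction. Thus $P([k])\ge e^{-Nh(p)-o(N)}$, and Lemma 2(i) gives the claim.

In both parts (a) and (b) we then have

$$
\begin{aligned}
\Delta&\le h(p)-f(K-v) &&\text{for all }K,\\
\Delta&\le\ell(v) &&\text{for }K\le\tfrac12,\\
\Delta&\le1.5\,v &&\text{for }K\ge\tfrac12,\ v\le0.1 .
\end{aligned} \tag{16}
$$

The first line follows from $s_*\le h(p)$.

In part (a), $\Delta\le\ell(v)$ for all $K$, which gives the second line. Using $\eta(1-b)\ge b(1-b)$, we find

$$
\frac{\ell(v)}v\le\log\coth K+1-\frac{\tanh K}K+\frac vK .
$$

For $v\le0.1$, this is at most $0.78+0.24+0.2$ when $\frac12\le K\le1$, and at most $0.28+1+0.1$ when $K\ge1$. This gives the third line.

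In part (b), $\Delta\le\int_{K-v}^Kf'$. For $K\le\frac12$ the integrand is at most $\log(1/u)$, so the integral is at most $v\log(e/K)-K\eta(1-b)\le\ell(v)$. For $K\ge\frac12$ and $v\le0.1$, it is at most $v\log2.25$.

### B.2 Early times, $K\le1/2$

Put $y=b+c=u/K$, so that $b\le y\le1-b$. The function

$$
\log(2K\coth K)+1-\frac{\tanh K}K
$$

is increasing in $K$ and is below $0.85$ at $K=\frac12$. Moreover $\log(e/2K)\ge1$. Using $s_2\ge u\log(e/2u)$, the last bound in (15), and $\Delta\le\ell(v)$, we obtain

$$
\frac{s_2-M/3-\Delta}K\ge\eta(1-b)+\eta(y)-0.85\,b+c-\frac{\eta(a)+\eta(b)+\eta(c)}3 .
$$

Since $\eta'\ge-1$ and $a+c=1-b$, we have $\eta(a)\le\eta(1-b)+c$. The Legendre bound $h(x)\le1.8x+\log(1+e^{-1.8})$ gives

$$
\eta(b)+\eta(c)=\eta(y)+y\,h(c/y)\le\eta(y)+1.8\,c+0.153\,y .
$$

The resulting coefficient of $c$ is at least $1-2.953/3>0$, so we may drop that term. What remains is

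$$
\tfrac23\big[\eta(1-b)+\eta(y)\big]-0.901\,b .
$$

For $b\le\frac12$, both $\eta(b)$ and $\eta(1-b)$ are at least $b\log2$. By concavity, so is $\eta(y)$. The expression is therefore at least $(\frac43\log2-0.901)\,b\ge0$.

### B.3 Late times, $K\ge1/2$

The three bounds in (3), taking $\beta=0.4$ in the second, give

$$
f(0.1)\ge0.2609,\qquad f(0.25)\ge0.444,\qquad f(0.5)\ge0.566 .
$$

If $u\ge\frac12$, then also $u_1\ge\frac12$. The first bound in (15) yields

$$
s_1+s_2-\tfrac13M\ge\tfrac23(s_1+s_2)\ge\tfrac43f(\tfrac12)>\log2\ge s_* .
$$

If $u\le\frac12$, the second bound in (15) yields

$$
s_2-\tfrac13M\ge\tfrac13\big[2f(u)-u\log2\big].
$$

The right side is concave and vanishes at $u=0$. It is at least $0.15$, $0.23$ and $0.23$ at $u=0.1$, $0.25$ and $0.5$, respectively.

Let $g$ be the piecewise linear function through $(0,0)$, $(0.1,0.15)$ and $(0.25,0.23)$ that is constant afterwards. Then $s_2-M/3\ge g(u)\ge g(v)$. It remains to show that $\Delta\le g(v)$ for $v\le K/2$.

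For $v\le0.1$ this is the third line of (16). For $v\ge0.1$, consider $E(v)=h(p)-f(K-v)$, which is convex and increasing. It suffices to check that $E(0.1)\le0.15$ and $E(K/2)\le0.23$.

Put $x=e^{-2K}\le1/e$, so that $h(p)=\log2-d(x)\le\log2-x^2/2$. By (3),

$$
E(0.1)\le\log\big(1+e^{0.4}x^2\big)-\frac{x^2}2\le x^2<0.15 .
$$

For $K\le0.7$,

$$
E(K/2)\le\log2-\tfrac12e^{-2.8}-0.444<0.22 .
$$

For $K\ge0.7$,

$$
E(K/2)\le\log(1+e^{-1.4})<0.221 .
$$

This completes the proof of (14).
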